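\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wb}{\bar{\omega}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MM}{MM}

\title{Counting Spanning Trees in $m+n^{33/23}$ Time\\ by Estimating Triangle Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized algorithm that computes a $(1\pm\delta)$ approximation to the determinant of a polynomially conditioned $n\times n$ SDDM matrix with $m$ nonzeros in time
\[
m^{1+o(1)}+n^{33/23+o(1)}\delta^{-20/23},\qquad 33/23<1.435 .
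\]
The same bound holds for counting spanning trees. It improves the $\Ot(n^2\delta^{-2})$ bound of Durfee, Peebles, Peng and Rao and the recent $\Ot(m+n^{3/2}\delta^{-1})$ bound of Li and Yang.

We show that, at running times of $n^{7/5}$ and above, the problem is equivalent to additively estimating $\tr(ABC)$ for doubly substochastic matrices. We solve that problem by reducing it to counting triangles with random signs, and then covering an arbitrary graph by pieces that are cheap either for listing or for fast matrix multiplication.
\end{abstract}

\section{Introduction}

Kirchhoff's matrix-tree theorem expresses the total weight of the spanning trees of a connected graph $G$ as
\[
\mathcal T_G=\det\left(L^G_{1:n-1,\,1:n-1}\right),
\]
where $L^G$ is the Laplacian of $G$. The minors that arise in this way are the SDDM matrices. Linear systems in them can be solved in nearly linear time. Their determinants are harder, because a multiplicative approximation needs a sum of $n$ logarithms of eigenvalues to constant additive error.

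Durfee, Peebles, Peng and Rao~\cite{DPPR17} showed that sampling about $n^{3/2}$ edges by leverage scores preserves the determinant, and derived an algorithm running in about $n^2$ time. A sequence of improvements brought the running time down to $m+n^{3/2}$~\cite{LY26}, which is the size of these sparsifiers. Li and Yang~\cite{LY26} ask whether $n^{3/2}$ is optimal.

In this paper we show that it is not. We sample fewer edges, let the determinant change, and estimate the change. All the expensive parts of that estimate reduce to weighted sums over triangles, for which we give a new algorithm.

\subsection{Our Results}

Let $\omega$ be the exponent of matrix multiplication. It is now known that $\omega\le 9/4$~\cite{Ope26}. Put
\[
\wb=\max\left\{\omega,\frac{11}{5}\right\},\qquad
\theta_0=\frac{2(\wb-1)}{3\wb-1},\qquad\text{so that}\qquad \frac37\le\theta_0\le\frac{10}{23}.
\]

\begin{theorem}\label{thm:main}
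Fix $\eta>0$. Given an $n\times n$ SDDM matrix $M$ with $m$ nonzeros and condition number $n^{O(1)}$, and $0<\delta<1$, we can compute $(1\pm\delta)\det M$ with high probability in time
\[
O\left(n^{\eta}\left(m+n\,(n/\delta^2)^{\theta_0}\right)\right)
\le O\left(n^{\eta}\left(m+n^{33/23}\delta^{-20/23}\right)\right).
\]
The same holds for $\mathcal T_G$ when $G$ has polynomially bounded weights.
\end{theorem}

Within the same time we also get a subgraph with $\Ot(n)$ edges that is a constant-factor spectral sparsifier and has tree count $(1\pm\delta)\mathcal T_G$. To do so, take a spectral sparsifier~\cite{SS11}, estimate both tree counts, and rescale the weights uniformly.

A matrix is \emph{doubly substochastic} if it is nonnegative and its row and column sums are at most $1$.

\begin{definition}
In \emph{triangle estimation} we are given doubly substochastic $n\times n$ matrices $A,B,C$ with $m$ nonzeros in total, and $0<\delta<1$. We must output $\tr(ABC)\pm\delta$. \emph{Determinant estimation} is the problem of Theorem~\ref{thm:main}. Either problem \emph{has exponent $\theta$} if, for every fixed $\eta>0$, it can be solved with probability $2/3$ in time
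\begin{equation}\label{eq:time}
O\left((n/\delta)^{\eta}\left(m+n\,(n/\delta^2)^{\theta}\right)\right).
\end{equation}
\end{definition}

Theorem~\ref{thm:main} is a consequence of the next two statements.

\begin{theorem}\label{thm:triangle}
Triangle estimation has exponent $\theta_0$.
\end{theorem}

\begin{theorem}\label{thm:equiv}
For every $\theta\ge 2/5$, determinant estimation has exponent $\theta$ if and only if triangle estimation does.
\end{theorem}

We do not settle whether spanning trees can be counted in almost linear time, and we prove no unconditional lower bound. Theorem~\ref{thm:equiv} shows that any further progress down to $n^{7/5}$ is exactly progress on triangle estimation. Our analysis also stops improving once $\omega$ falls below $11/5$.

\subsection{Prior Work}

\subsubsection{Determinant Estimation}

After the $\Ot(n^2\delta^{-2})$ algorithm of~\cite{DPPR17}, Chu et al.~\cite{CGP18} obtained $m^{1+o(1)}+n^{15/8+o(1)}\delta^{-7/4}$. Li and Sachdeva~\cite{LS23} obtained $\Ot(m+n^{3/2}\delta^{-1})$ on expanders. Liu, Peng and Yang~\cite{LPY25} obtained $\Ot(m^{3/2}\delta^{-1})$, using the localization of electrical flows~\cite{SRS18}. The best published bound for general graphs is $\Ot(m+n^{3/2}\delta^{-1})$, due to Li and Yang~\cite{LY26}. Like us, the last two papers assume polynomially bounded weights.

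Our reduction borrows from this line of work. We sample from implicitly given cliques as in~\cite{DPPR17}, work inside expanders as in~\cite{CGP18}, and use localization as in~\cite{LPY25}. Our localization lemma adapts the proof of Gurel-Gurevich, Nachmias and Sachdeva~\cite{GNS26}. The outer iteration is a damped form of the repeated squaring of Peng and Spielman~\cite{PS14}. Expanding a log-determinant around a sparse preconditioner appears in~\cite{HAB14}. Triangle detection was reduced to high-accuracy log-determinants by Musco et al.~\cite{MNS18}, and the easy direction of Theorem~\ref{thm:equiv} follows their idea.

\subsubsection{Counting Triangles}

Alon, Yuster and Zwick~\cite{AYZ97} count triangles by balancing the listing of two-edge paths against dense matrix multiplication. T\v{e}tek~\cite{Tet22} combines sampling with matrix multiplication to approximate the count multiplicatively. Closest to our algorithm is the work of Gupta et al.~\cite{GHK22} on distributed sparse matrix multiplication, which repeatedly removes a dense cluster from a triangle-rich graph and multiplies inside it. Their clusters have the size of one neighborhood, while ours can be polynomially larger.

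We also use ideas from local dense subgraph search~\cite{And10}, diamond sampling~\cite{BKPS15}, hashing for matrix products~\cite{Pag13}, and bit-by-bit rounding~\cite{LSV86}.

\subsection{Organization}

Section~\ref{sec:background} collects notation and tools, and Section~\ref{sec:sketch} outlines the argument. Section~\ref{sec:triangle} proves Theorem~\ref{thm:triangle}. Section~\ref{sec:products} passes from three matrices to any constant number. Section~\ref{sec:sparsify} gives the sparsification step, and Section~\ref{sec:det} proves Theorems~\ref{thm:equiv} and~\ref{thm:main}.

\section{Background}\label{sec:background}

\subsection{Graphs and Matrices}

An SDDM matrix is symmetric, positive definite and diagonally dominant, with nonpositive off-diagonal entries. We view it as a connected weighted graph on $\{0,1,\dots,n\}$, where $0$ is the \emph{ground}:
\[
M=\sum_{uv}w_{uv}(\one_u-\one_v)(\one_u-\one_v)^\top,\qquad \one_0:=0 .
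\]
We write $|W|$ for the entrywise absolute value of $W$, $\norm W$ for its spectral norm, and $\norm W_F$ for its Frobenius norm. The \emph{absolute norm} of $W$ is $\norm{\,|W|\,}$. The relation $\le$ between matrices is entrywise, and $\preceq$ is the Loewner order.

Arithmetic on real numbers has unit cost. The notation $\Ot$ hides powers of $\log(n/\delta)$, which may depend on the fixed constants, and $\gtrsim$ hides constant factors. ``With high probability'' means with failure probability $(n/\delta)^{-c}$ for any desired constant $c$. Scalar estimates are boosted to this level by taking medians, and expected running times are made worst-case by truncation. We assume that $n/\delta$ exceeds a large constant.

\subsection{Fast Matrix Multiplication}

Let $\MM(x,y,z)$ be the cost of multiplying matrices with dimensions $x,y,z$. Set $a=(\wb-1)/2$ and $c=(7-3\wb)/2$. Then
\begin{equation}\label{eq:ac}
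a\ge\tfrac12,\qquad 0\le c\le\tfrac12,\qquad a+c=3-\wb\le1,\qquad 3a+c\le2 .
\end{equation}

\begin{fact}\label{fact:mm}
Fix $\eta>0$. For dimensions $x\le y\le z$, taken in any order,
\[
\MM(x,y,z)=O\left(y^{\eta}\,\frac{xyz}{\min\{x,\;x^ay^c\}}\right).
\]
\end{fact}

\begin{proof}
Cut the long dimension into pieces of length $y$. It then suffices that the rectangular exponent satisfy $\omega(1,1,k)\le\max\{2,\,2+(1-a)k-c\}$ for $0\le k\le1$. We have $\omega(1,1,1)\le\wb=3-a-c$. We also have $\omega(1,1,1/2)=2$ by~\cite{Uzn26}; see also~\cite[Theorem 1.2]{ABZ26}. Since $\wb\ge11/5$, we have $(1-a)/2\ge c$. The claim follows because $\omega(1,1,k)$ is monotone and convex in $k$.
\end{proof}

\subsection{Solvers, Expanders and Sketches}

\begin{fact}[\cite{KS16}]\label{fact:solver}
Let $M$ be SDDM with $m$ nonzeros and polynomially bounded eigenvalues. With high probability, in $\Ot(m)$ time, we can build a symmetric linear operator that approximates $M^{-1}$ to any inverse polynomial error in norm and can be applied in $\Ot(m)$ time.
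\end{fact}

The \emph{product clique} of a graph with weighted degrees $d$ has edge weights $d_ud_v/\sum_xd_x$.

\begin{fact}[\cite{SW19}]\label{fact:exp}
With high probability, in $\Ot(m)$ time, the edges of a graph with polynomially bounded weights can be partitioned into subgraphs $H_t$ with two properties. Each vertex lies in $\Ot(1)$ of them, and the product clique $K_t$ of $H_t$ satisfies $L^{K_t}\preceq\Ot(1)L^{H_t}$.
\end{fact}

This is expander decomposition, applied $O(\log n)$ times to each dyadic weight class, together with Cheeger's inequality.

\begin{fact}[\cite{Tro12}]\label{fact:bern}
Suppose independent positive semidefinite matrices of dimension $n^{O(1)}$ have norm at most $1/r$, where $r\ge\log(n/\delta)$, and their sum has a mean of norm $O(1)$. Then with high probability the sum is within $O(\sqrt{\log(n/\delta)/r})$ of its mean in norm.
\end{fact}

The next two lemmas are proved in Appendix~\ref{sec:deferred}.

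\begin{lemma}\label{lem:sketch}
Let $G$ be a symmetric $N\times N$ matrix given by matrix-vector products, and let $\rho=|G|\one$. With high probability:
\begin{enumerate}
\item For any given $v\ge0$, $\Ot(1)$ products give a vector between $|G|v$ and $2|G|v$.
\item $\Ot(T)$ products and $\Ot(NT)$ further time give a matrix $S$ with $\Ot(NT)$ nonzeros such that $|G_{ij}-S_{ij}|\le\min\{|G_{ij}|,\,3\rho_i/T\}$ for all $i,j$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:local}
Let $L$ be the Laplacian of a connected graph on $n$ vertices. Let $B$ have one row $\sqrt{w_{uv}}(\one_u-\one_v)^\top$ for each edge of another weighted multigraph on these vertices. If $B^\top B\preceq\beta L$, then $BL^\dagger B^\top$ has absolute norm at most $3\beta\log(3n)$.
\end{lemma}

\section{Sketch of the Results}\label{sec:sketch}

\subsection{Triangle Sums}

Write $K=n/\delta^2$, and suppose we may spend time $T$ per vertex. The following instance explains the exponent. Take $n/b$ disjoint random tripartite graphs with parts of size $b$, degrees about $d$, and random weights $\pm1/d$. The triangle sum has standard deviation about $\sqrt{n/(bd^3)}$, so it matters when $bd^3\le K$. The two methods of~\cite{AYZ97} cost $d^2$ and $b^{\omega-1}$ per vertex. Both equal $T$ when
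\[
K=T^{3/2}\,T^{1/(\omega-1)},
\]
which gives the exponent $\theta_0$. An improvement would have to beat both methods on this instance. This is not a lower bound, and related trade-offs have recently been beaten for lopsided graphs~\cite{AV26}.

To match this cost on arbitrary inputs, we first write every matrix as a sum of a few matrices with independent random signs. Missed triangles and spurious terms then contribute to the variance only through their number.

Next we examine a vertex from which two-step walks collide unusually often. We count the two-edge paths around it. Either they are few, and we can afford to list them, or they certify a large dense subgraph, on which we multiply matrices after hashing the third part. In both cases we delete the edges that we have dealt with. Once no such vertex remains, listing inside random neighborhoods finds almost all the other triangles.

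\subsection{Integration Into a Determinant Algorithm}

We repeatedly replace $M$ by a slightly better conditioned matrix $M_+$, and sample about $nT$ edges from $M_+$. In suitable coordinates, sampling changes the log-determinant by $\tr\log(I+G\Delta)$. Here $\Delta$ is the sampling error, and $G$ represents $M_+^{-1}$.

Localization lets us approximate $G$ entrywise to about $1/T$, by a sum of short products of sparse matrices. The contribution of this approximation is a sum of traces of short products, and these reduce to triangle estimation. What is left can be estimated with variance about $n/T^3$.

\section{Estimating Triangle Sums}\label{sec:triangle}

In this section we prove Theorem~\ref{thm:triangle}. Its core is the following lemma. The \emph{sign} of a triangle is the product of the signs of its edges.

\begin{lemma}\label{lem:signed}
Fix $\eta>0$. Let $n\le K\le(n/\delta)^{O(1)}$ and $T=K^{\theta_0}$. Consider a tripartite graph with parts $X,Y,Z$ of size $n$. Suppose its bipartite graphs on $X\times Y$, $X\times Z$ and $Y\times Z$ have degrees at most $d_1\le d_2\le d_3$, where
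\[
d_1d_2>T,\qquad d_1d_2d_3^2<K .
\]
Give the edges independent uniform signs, and put $p=d_1d_2d_3$. Conditioned on an event of high probability, we can estimate the sum of the signs of all triangles with mean squared error $O(np^2/K)$, in expected time $\Ot(K^\eta nT)$.
\end{lemma}

Section~\ref{sec:signs} shows how random signs arise. Sections~\ref{sec:rect}--\ref{sec:rest} prove the lemma and then the theorem.

\subsection{Decomposition Into Randomly Signed Pieces}\label{sec:signs}

Let $W$ be doubly substochastic, and let $J\ge1$ with $J=O(\log(n/\delta))$. Round each entry of $W$, independently and without bias, to an adjacent multiple of $2^{-J}$. Call the result $W^{(J)}$. For $j=J,\dots,1$, obtain $W^{(j-1)}$ from $W^{(j)}$ by adding $\pm2^{-j}$, with an independent uniform sign, to each entry that is an odd multiple of $2^{-j}$. Then $W$ is the sum of the following \emph{pieces}:
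\begin{itemize}
\item the $0/1$ matrix $W^{(0)}$, of \emph{scale} $1$;
\item the matrices $W^{(j)}-W^{(j-1)}$, of scale $2^j$, for $1\le j\le J$;
\item the \emph{remainder} $W-W^{(J)}$, of scale $2^J$.
\end{itemize}
We use three properties of the pieces.
\begin{enumerate}
\item[(P1)] Given $W^{(j)}$, the support of $W^{(j)}-W^{(j-1)}$ is fixed, and its nonzero entries are $\pm2^{-j}$ with independent uniform signs.
\item[(P2)] Each $W^{(j)}$ has independent entries in $[0,1]$ and has mean $W$. So with high probability its row and column sums are at most an integer $\beta=O(\log(n/\delta))$. A piece of scale $d$, other than the remainder, then has at most $\beta d$ nonzeros in each row and column.
\item[(P3)] A piece of scale $d>1$ has independent mean-zero entries, and entry $(u,v)$ has variance at most $\min\{d^{-2},W_{uv}/d\}$. For $d=2^j$ this uses $\Pr[W^{(j)}_{uv}\neq0]\le dW_{uv}$.
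\end{enumerate}

\begin{lemma}\label{lem:drop}
Decompose $k=O(1)$ doubly substochastic matrices independently, and take one piece of each. Let $P$ be the product of their scales, and let $d>1$ be the largest scale. Condition on the pieces of scale $1$, and suppose that these satisfy (P2). Then the trace of the product of the $k$ pieces has mean square $\Ot(n/(Pd))$.
\end{lemma}

\begin{proof}
The trace is a sum over closed walks. Two walks are uncorrelated unless they use the same entry of every piece of scale above $1$, and at most $\beta^k$ walks agree in this way. So the mean square is at most $\beta^k$ times the sum, over walks, of the product of the second moments of the entries.

Bound the factor from a piece of scale $d$ by $d^{-2}$. In any other piece, of scale $d'$, the second moments have row sums at most $\beta/d'$. The total is at most $\beta^{2k}\,n\,d^{-2}\,(d/P)$.
\end{proof}

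\subsection{Settling Rectangles}\label{sec:rect}

We turn to Lemma~\ref{lem:signed}. Let $b=T^{1/(\wb-1)}$, so that $K=T^{3/2}b$ and $b\le T^{5/6}$. Define
\[
u_i=\frac{d_i}{\sqrt T},\quad U=u_1u_2u_3,\quad
\kappa_1=u_1u_3,\quad \kappa_2=u_2u_3,\quad
\sigma_0=\frac1{u_1b},\quad R=\left\lceil\frac Kp\right\rceil=\left\lceil\frac bU\right\rceil .
\]
The hypotheses give $u_1u_2>1$ and $u_3^2<b/\sqrt T$. Since $b^3\le T^{5/2}$, it follows that
\begin{equation}\label{eq:range}
\begin{gathered}
1<\kappa_1\le\kappa_2,\qquad \max\{1,u_3,u_1^3\}\le U,\qquad \kappa_1\kappa_2=Uu_3,\\
u_3b\le T,\qquad \sigma_0\ge 1/T,\qquad d_3\le R\le T .
\end{gathered}
\end{equation}

The algorithm deletes edges as it runs. An edge of the $i$-th bipartite graph has \emph{mass} $1/d_i$, so the total mass is at most $3n$. Let $A\in\mathbb R^{X\times Y}$, $B\in\mathbb R^{X\times Z}$ and $C\in\mathbb R^{Y\times Z}$ hold the masses of the current edges, without signs. These matrices are doubly substochastic.

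A \emph{rectangle} $(S,S')$ is a pair of vertex sets from two different parts. Its edges are the current edges between $S$ and $S'$. To \emph{settle} it, we add to the output an estimate of the signed sum of the current triangles that contain one of its edges, and then delete its edges. We do this in one of two ways.

\begin{description}
\item[\textsc{List}.] Scan the edges from $S$ and $S'$ to the third part, and group them by their endpoint in that part. Enumerate all two-edge paths from $S$ to $S'$ through the third part, and test each for the closing edge. This gives the exact sum.
\item[\textsc{Multiply}] (only for $S\subseteq Y$ and $S'\subseteq Z$). Hash $X$ into $R$ buckets with fresh randomness. For each vertex of $S\cup S'$ and each bucket, add up the signs of the edges between them. Multiply the resulting $|S|\times R$ and $R\times|S'|$ matrices. Sum the entries of the product over the edges of the rectangle, each with its sign. Since $R\ge d_3$, the time is $\Ot(\MM(|S|,R,|S'|))$.
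\end{description}

\textsc{Multiply} counts every intended triangle once. It also counts a \emph{spurious term} for each path $x,y,z,x'$ such that $yz$ is an edge of the rectangle and $x\ne x'$ share a bucket. Each edge $yz$ is settled at most once, and it produces at most $d_1d_2/R$ spurious terms in expectation. Hence
\begin{equation}\label{eq:spurious}
\E[\text{number of spurious terms}]\le np/R\le np^2/K .
\end{equation}
The choice of rectangles will never depend on the signs or on the hash functions.

\subsection{Removing Heavy Vertices}\label{sec:heavy}

For $y\in Y$, let $S_0\subseteq X$ be its set of neighbors in $X$, and define
\[
f=B^\top A\one_y\in\mathbb R^Z,\qquad g=A^\top A\one_y\in\mathbb R^Y .
\]
Thus $f(z)=\deg(z,S_0)/(d_1d_2)$ and $g(y')=\deg(y',S_0)/d_1^2$. Both vectors have $\ell_1$ norm at most $1$. Also $\norm f_\infty\le1/d_2$ and $\norm g_\infty\le1/d_1$.

Let $Z_i=\{z:2^{-i-1}<f(z)\le2^{-i}\}$, and let $f_i$ be the restriction of $f$ to $Z_i$. Define $Y_j$ and $g_j$ from $g$ in the same way. Each vector has at most $\ell=O(\log K)$ nonempty levels. We call $y$ \emph{heavy} if $\norm f^2\ge3\ell\kappa_1\sigma_0$.

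\begin{lemma}\label{lem:heavy}
Given a heavy vertex, we can with high probability find and settle a rectangle of mass $\mu\gtrsim1$ in time $\Ot(K^\eta T\mu)$.
\end{lemma}

\begin{proof}
Compute $f$ and $g$ in $\Ot(d_1d_2)$ time, and let $\sigma_{ij}=g_j^\top Cf_i$. Draw $y'$ from $g$ and $z$ from $f$, treating both as sub-probability distributions. The probability that $y'z$ is an edge between $Y_j$ and $Z_i$ is $d_3\sigma_{ij}$. So $\Ot(1/\sigma_0)\le\Ot(T)$ samples estimate every $\sigma_{ij}$ to within $\frac12\max\{\sigma_{ij},\sigma_0\}$.

Let $\sigma$ be the maximum of $\sigma_0$ and all these estimates. Then $\sigma_{ij}\le2\sigma$ for all $i,j$. If $\sigma>2\sigma_0$, the pair with the largest estimate has $\sigma_{ij}\ge\frac23\sigma$.

We distinguish three cases. In each of them we show that $\mu\gtrsim d_1d_2\sigma_0$. As $\sigma_0\ge1/T$ and $d_1d_2>T$, this gives $\mu\gtrsim1$. It also pays for the work so far, and for scanning the edges at $S_0$.

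\medskip\noindent\emph{Case 1: some $i$ has $\norm{f_i}^2\ge\kappa_1\sigma$.}
Apply \textsc{List} to $(S_0,Z_i)$. Its mass is
\[
\mu=d_1\norm{f_i}_1\ge d_1d_2\norm{f_i}^2\ge d_1d_2\sigma_0 .
\]
The number of paths is $d_1^2d_3\,g^\top C\one_{Z_i}$. We have $\one_{Z_i}\le2^{i+1}f_i$ and $\norm{f_i}_1\ge2^i\norm{f_i}^2$. So the number of paths per unit of mass is at most
\[
2d_1d_3\,\frac{g^\top Cf_i}{\norm{f_i}^2}\le2T\kappa_1\,\frac{2\ell\sigma}{\kappa_1\sigma}=4\ell T .
\]
Next, $2^{-i}\ge\norm{f_i}^2\ge\kappa_1\sigma_0$ and $|Z_i|\le2^{i+1}\norm{f_i}_1$. The number of edges scanned at $Z_i$, per unit of mass, is therefore at most
\[
\frac{2d_3}{d_1\kappa_1\sigma_0}=\frac{2b}{u_1}\le2u_3b\le2T .
\]

\medskip\noindent\emph{Case 2: some $j$ has $\norm{g_j}^2\ge\kappa_2\sigma$.}
Apply \textsc{List} to $(S_0,Y_j)$. Its mass is
\[
\mu=d_1\norm{g_j}_1\ge d_1^2\kappa_2\sigma_0\ge d_1d_2\sigma_0 ,
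\]
because $d_1\kappa_2=d_2\kappa_1$. The number of paths is $d_1d_2d_3\,\one_{Y_j}^\top Cf$. As in Case 1, this is at most $2d_2d_3\,g_j^\top Cf/\norm{g_j}^2\le4\ell T$ per unit of mass. The scan at $Y_j$ covers at most $2d_3/(d_1\kappa_2\sigma_0)\le2T$ edges per unit of mass.

\medskip\noindent\emph{Case 3: neither holds.}
Then $3\ell\kappa_1\sigma_0\le\norm f^2<\ell\kappa_1\sigma$, so $\sigma>2\sigma_0$. Hence we know a pair $(i,j)$ with $\sigma_{ij}\ge\frac23\sigma$. Apply \textsc{Multiply} to $(Y_j,Z_i)$.

Put $s_1=|Z_i|$, $s_2=|Y_j|$, $v_1=2^{-i}$ and $v_2=2^{-j}$. Let $\tau=\mu/(s_1s_2)$ be the density of the rectangle. For $k=1,2$ we have
\[
\tau\,v_1s_1\,v_2s_2\ge\tfrac23\sigma,\qquad v_ks_k\le2,\qquad v_k^2s_k\le4\kappa_k\sigma,\qquad \tau s_k\le1 .
\]
The last inequality holds because $C$ is doubly substochastic. The first, with $v_1\le2/d_2$ and $v_2\le2/d_1$, gives $\mu\gtrsim d_1d_2\sigma_0$. Together they also give, for $k=1,2$,
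\begin{equation}\label{eq:four}
\begin{aligned}
\tau&\gtrsim\sigma\ge\frac1{u_1b}, &
\tau\sqrt{s_k}&\gtrsim\sqrt{\frac{\sigma}{\kappa_k}}\ge\frac1{\sqrt{Ub}},\\
\tau\sqrt{s_1s_2}&\gtrsim\frac1{\sqrt{\kappa_1\kappa_2}}\ge\frac1U,\qquad &
\tau s_k&\ge\tau^2s_1s_2\gtrsim\frac1{Uu_3}\ge\frac1{U^2}.
\end{aligned}
\end{equation}

Let $x\le x'$ be the two smallest of $s_1,s_2,R$. By Fact~\ref{fact:mm}, the cost per unit of mass is $\Ot\big(K^\eta R/(\tau\min\{x,x^ax'^c\})\big)$. We have $R/T\le2b/(UT)=2b^{2-\wb}/U$. So it remains to prove
\[
\tau x\gtrsim\frac{b}{UT}\qquad\text{and}\qquad \tau x^ax'^c\gtrsim\frac{b^{2-\wb}}{U}.
\]
The first bound follows from $\tau\gtrsim1/T$ if $x=R$. Otherwise it follows from $\tau s_k\gtrsim1/(Uu_3)$ and $u_3b\le T$.

For the second bound, write $\{s,s'\}=\{s_1,s_2\}$. There are three possibilities for $(x,x')$. Using \eqref{eq:ac}, \eqref{eq:four}, $R\ge b/U$ and $u_1\le U^{1/3}$,
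\begin{align*}
\tau s^as'^c&=(\tau\sqrt{ss'})^{2c}\,(\tau\sqrt s)^{2(1-a-c)}\,(\tau s)^{2a-1}&&\gtrsim b^{a+c-1}\,U^{1-3a-c},\\
\tau s^aR^c&=(\tau\sqrt s)^{2-2a}\,(\tau s)^{2a-1}\,R^c&&\gtrsim b^{a+c-1}\,U^{1-3a-c},\\
\tau R^as^c&=(\tau\sqrt s)^{2c}\,\tau^{1-2c}\,R^a&&\gtrsim b^{a+c-1}\,U^{-(1+3a+c)/3}.
\end{align*}
Since $a+c-1=2-\wb$, $3a+c\le2$ and $U\ge1$, each right-hand side is at least $b^{2-\wb}/U$.
\end{proof}

\subsection{The Remaining Triangles}\label{sec:rest}

\begin{proof}[Proof of Lemma~\ref{lem:signed}]
The algorithm has two phases.

\medskip\noindent\emph{Phase 1.}
Go through the vertices $y\in Y$. The quantity $\norm f^2$ is the probability that two independent walks from $y$, with transition matrices $A^\top$ and then $B$, end at the same vertex. So $\Ot(1/\sigma_0)\le\Ot(T)$ trials certify either that $y$ is heavy or that $\norm f^2\le12\ell\kappa_1\sigma_0$. In the first case, apply Lemma~\ref{lem:heavy} and test $y$ again. In the second case, move on.

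We condition on all sampling estimates in this phase being accurate. This event is independent of the signs, the hash functions and the coins of Phase 2. The total mass is at most $3n$, so Phase 1 takes time $\Ot(K^\eta nT)$.

Let $n_{yz}$ be the number of common neighbors of $y$ and $z$ in $X$ after Phase 1. Deleting edges only decreases $f$, and $\kappa_1\sigma_0=u_3/b$. Therefore
\begin{equation}\label{eq:clean}
\sum_{y,z}n_{yz}^2=\Ot\left(n\,d_1^2d_2^2\,u_3/b\right).
\end{equation}

\medskip\noindent\emph{Phase 2.}
Select each $x\in X$ independently with probability $q=R/(d_1d_2)$, which is at most $1$ by \eqref{eq:range}. For each selected $x$, apply \textsc{List} to the rectangle formed by its neighbors in $Y$ and its neighbors in $Z$. Only edges between $Y$ and $Z$ are deleted, so the numbers $n_{yz}$ do not change. By \eqref{eq:clean}, the expected number of paths is
\[
q\sum_{y,z}n_{yz}^2=\Ot\left(nR\,d_1d_2\,u_3/b\right)=\Ot(nT).
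\]
Scanning and deleting cost $\Ot(d_2^2)$ per rectangle. In expectation this totals
\[
\Ot(qnd_2^2)=\Ot\left(\frac{nb}{u_1^2u_3}\right)=\Ot\left(\frac{nu_3b}{\kappa_1^2}\right)=\Ot(nT).
\]

\medskip\noindent\emph{Error.}
An edge $yz$ survives Phase 2 with probability $(1-q)^{n_{yz}}$, and $t(1-q)^t\le1/q$ for all $t\ge0$. So the expected number of triangles left at the end is at most $nd_3/q=np/R\le np^2/K$.

Every other triangle has been counted exactly once, when the first of its edges was deleted. The error is therefore the sum of the spurious terms minus the sum over the triangles left. These are distinct monomials in the signs, and the set of monomials does not depend on the signs. So the mean squared error is their expected number, which is $O(np^2/K)$ by \eqref{eq:spurious}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Let $K$ be $n/\delta^2$ times a sufficiently large power of $\log(n/\delta)$, and let $T=K^{\theta_0}$. Decompose the three input matrices as in Section~\ref{sec:signs}, with $2^J\ge100n^3/\delta$. This takes $\Ot(m)$ time. Discarding the remainders changes the trace by at most $\delta/10$.

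There are $\Ot(1)$ triples of the other pieces. For one triple, let $d_1\le d_2\le d_3$ be $\beta$ times the three scales. By (P2) these bound the degrees. A sum over triangles is symmetric in the three parts, so we may name the parts as in Lemma~\ref{lem:signed}.
\begin{itemize}
\item If $d_1d_2\le T$, list all two-edge paths centered in $X$. This gives the exact sum in time $\Ot(nT)$.
\item Otherwise, if $d_1d_2d_3^2\ge K$, output $0$. By Lemma~\ref{lem:drop} the mean squared error is $\Ot(n/K)$.
\item Otherwise $d_3^2<K/T\le T^{4/3}$, so $d_1>T/d_3>T^{1/3}>\beta$. No piece then has scale $1$, and by (P1) Lemma~\ref{lem:signed} applies. Each triangle has weight $\pm\beta^3/p$, so the mean squared error is again $\Ot(n/K)$.
\end{itemize}
Markov's inequality and a union bound over the triples finish the proof.
\end{proof}

The proof uses only \eqref{eq:ac}, Fact~\ref{fact:mm} and $\wb\ge11/5$. These also hold with $c=0$ and $a=3-\wb$ when $\wb$ is any upper bound on $\omega$ in $[7/3,5/2]$. So the older bound $\omega<2.3714$~\cite{ADV25} already gives a running time of $m^{1+o(1)}+n^{1.449}$ in Theorem~\ref{thm:main} for constant $\delta$.

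\section{Traces of Longer Products}\label{sec:products}

\begin{theorem}\label{thm:products}
Suppose triangle estimation has exponent $\theta\ge2/5$, and fix $k$ and $\eta>0$. Let $W_1,\dots,W_k$ be real $n\times n$ matrices with absolute norms $\Ot(1)$ and $m$ nonzeros in total. Then we can compute $\tr(W_1\cdots W_k)\pm\delta$ with high probability in time \eqref{eq:time}.
\end{theorem}

\begin{proof}
Split each matrix into its positive and negative parts, and rescale. We may then assume that $W_i\ge0$ and $\norm{W_i}\le1$.

\medskip\noindent\emph{Balancing.}
Let $V=\frac1{4k}\sum_i(W_i+W_i^\top)$, so that $\norm V\le1/2$. Put $h=\sum_{j\le\log_2n}V^j\one$. Then $h\ge\one$, $\norm h^2\le4n$ and $Vh\le h$.

Replace each index $u$ by $n_u=\lceil h_u^2\rceil$ copies. Between a copy of $u$ and a copy of $v$, place the entry $W_i(u,v)/\sqrt{n_un_v}$. This preserves the trace of the product, and the new dimension is at most $5n$. A row at $u$ has sum at most $\sqrt2\,(W_ih)_u/h_u\le6k$, and the same bound holds for columns. After one more rescaling, the matrices are doubly substochastic. We store them implicitly, as $m$ constant blocks.

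\medskip\noindent\emph{Decomposing.}
Let $T=2^J$ be $(n/\delta^2)^{2/5}$ times a sufficiently large polylogarithmic factor. Decompose the matrices as in Section~\ref{sec:signs}. The first rounding can be generated in expected time $\Ot(m+nT)$: in a block with entries below $1/T$, skip a geometrically distributed number of positions between nonzeros. All pieces but the remainders are then explicit, and an entry of a remainder can be looked up in $\Ot(1)$ time.

Expand the trace into $\Ot(1)$ terms, each with one piece from every matrix. For one term, let $P$ be the product of the scales, and let $d\le T$ be the largest scale. If $Pd>T^{5/2}$, we drop the term. By Lemma~\ref{lem:drop} and the choice of $T$, the dropped terms sum to at most $\delta/2$ in absolute value with probability $0.9$. From now on assume $Pd\le T^{5/2}$.

If the term contains a remainder, then $d=T$, and the other scales have product at most $\sqrt T$. We multiply the other pieces explicitly and look up the required entries of the remainder. This evaluates the term exactly in time $\Ot(nT)$.

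Otherwise we cut the cyclic product into three arcs, possibly empty, such that the scales in each arc have product at most $T$.
\begin{itemize}
\item If $d\ge\sqrt T$, let a piece of scale $d$ be the first arc. The other scales have product $Q\le T^{5/2}/d^2$. Take as the second arc their longest prefix with product at most $\sqrt{Qd}$. The third arc then also has product at most $\sqrt{Qd}$, and $\sqrt{Qd}\le T$.
\item If $d<\sqrt T$, choose the first two arcs greedily, each as long as possible. If anything is left, both have product above $T/d$. The third then has product at most $Pd^2/T^2\le d\sqrt T\le T$.
\end{itemize}
By (P2), each arc can be multiplied out in time $\Ot(nT)$, and the result has absolute row and column sums at most $\beta^k$. After splitting by sign and rescaling, the term is a combination of eight instances of triangle estimation. Each has $\Ot(nT)$ nonzeros and needs error $\delta/\Ot(1)$. Since $\theta\ge2/5$, the total time is \eqref{eq:time}.
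\end{proof}

\section{Determinant-Preserving Sparsification}\label{sec:sparsify}

In this section $n^{-2}\le\delta<1$. Fix a constant $0<\zeta\le1/100$, and put
\[
\gamma=n^{-\zeta},\qquad T=(n/\delta^2)^{2/5}.
\]
For an SDDM matrix $M$ with diagonal $D$, let $P=I-D^{-1/2}MD^{-1/2}$. Then $P\ge0$ and $\norm P<1$. Define
\begin{equation}\label{eq:plus}
M_+=D^{1/2}(I-P)(I+\gamma P)D^{1/2}=(1+\gamma)M-\gamma MD^{-1}M ,
\end{equation}
so that $(1-\gamma)M\preceq M_+\preceq(1+\gamma)M$. The matrix $M_+$ may be dense. We sparsify it and record the change in its determinant.

\begin{theorem}\label{thm:step}
Let $M$ have $m$ nonzeros, with edge weights and eigenvalues between $n^{-O(1)}$ and $n^{O(1)}$. We can compute an SDDM matrix $\widetilde M$ with $\Ot(nT)$ nonzeros and a number $\Gamma$ such that, with probability at least $1-\gamma^2$,
\[
(1-\gamma^4)M_+\preceq\widetilde M\preceq(1+\gamma^4)M_+,\qquad
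\left|\log\det\widetilde M-\log\det M_+-\Gamma\right|\le\delta\gamma^2 .
\]
This takes $\Ot(m+nT\gamma^{-2})$ time and $O(1)$ calls to Theorem~\ref{thm:products}. Each call has dimension $\Ot(n)$, $\Ot(m+nT)$ nonzeros, and error $\Omega(\delta\gamma^2)$.
\end{theorem}

We first choose coordinates in which inverses have small absolute norm. We then describe the sampling, and finally compute $\Gamma$.

\subsection{Coordinates From Expanders}

Apply Fact~\ref{fact:exp} to the graph of $M$. Let $d^t$ be the vector of weighted degrees in $H_t$, and let $\pi^t=d^t/\norm{d^t}_1$. There are $N=\Ot(n)$ pairs $(t,u)$ with $u\in H_t$. Let $\Phi$ be the $N\times n$ matrix whose row $(t,u)$ is
\[
\sqrt{d^t_u}\,\Big(\one_u-\sum_v\pi^t_v\one_v\Big)^\top .
\]
Multiplying by $\Phi$ or $\Phi^\top$ takes $O(N)$ time. For an edge $uv$ of $H_t$, put
\[
g_{uv}=\one_{(t,u)}/\sqrt{d^t_u}-\one_{(t,v)}/\sqrt{d^t_v},\qquad\text{so that}\qquad \Phi^\top g_{uv}=\one_u-\one_v .
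\]

\begin{lemma}\label{lem:frame}
We have $\norm{\sum_ew_e|g_e||g_e|^\top}\le2$ and $\Phi^\top\Phi\preceq\Ot(1)M$. For every SDDM matrix $M'\succeq M/2$, the matrix $\Phi M'^{-1}\Phi^\top$ has absolute norm $\Ot(1)$.
\end{lemma}

\begin{proof}
The first claim follows from $(x+y)^2\le2x^2+2y^2$. The matrix $\Phi^\top\Phi$ is the sum of the grounded Laplacians of the product cliques $K_t$, which gives the second.

For the third, let $B$ be the weighted incidence matrix of the union of the $K_t$. The edge $uv$ of $K_t$ has weight $d^t_u\pi^t_v$. Hence $\Phi=\Psi B$, where row $(t,u)$ of $\Psi$ has the entry $\pm\sqrt{\pi^t_v}$ at that edge. The rows of $\Psi$ have norm at most $1$ and each column has two nonzeros, so $\Psi$ has absolute norm at most $\sqrt2$. Now apply Lemma~\ref{lem:local} to $B$ and the graph of $M'$. Grounding a vertex does not change $BL^\dagger B^\top$.
\end{proof}

Let $F=\sum_ew_eg_eg_e^\top$. Let $Z$ be the $n\times N$ matrix whose row $x$ is $D_{xx}^{-1/2}\sum_uw_{xu}g_{xu}^\top$. Both matrices have $O(m)$ nonzeros. Both have absolute norm at most $2$, by Lemma~\ref{lem:frame} and Cauchy--Schwarz. Since $\Phi^\top F\Phi=M$ and $Z\Phi=D^{-1/2}M$,
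\[
M_+=\Phi^\top F_+\Phi,\qquad\text{where}\qquad F_+=(1+\gamma)F-\gamma Z^\top Z .
\]

\subsection{Implicit Sampling}

Consider the multigraph with the following edges $e$. Each has a weight $w^+_e$ and a vector $y_e\in\mathbb R^N$.
\begin{itemize}
\item Each edge $e$ of $M$, with $y_e=\sqrt{w^+_e}\,g_e$. Its weight is $w_e$ if it meets the ground, and $(1-\gamma)w_e$ otherwise.
\item For each $x\neq0$ and each ordered pair $u,v$ of neighbors of $x$, an edge $uv$ of weight $\gamma w_{xu}w_{xv}/(2D_{xx})$, with $y_e=\sqrt{w^+_e}\,(g_{xv}-g_{xu})$. For $u=v$ this is a loop, and $y_e=0$.
\end{itemize}
The edges of the second kind at $x$ contribute $\gamma\sum_uw_{xu}g_{xu}g_{xu}^\top-\gamma Z_x^\top Z_x$ to $\sum_ey_ey_e^\top$, where $Z_x$ is row $x$ of $Z$. It follows that $\sum_ey_ey_e^\top=F_+$. Each $\Phi^\top y_ey_e^\top\Phi$ is the grounded Laplacian of the edge $e$.

Given $h\ge\one$ and $r\ge\log(n/\delta)$, the routine $\textsc{Sample}(h,r)$ works as follows. For each edge $e$ of $M$, let $\lambda_e=(|g_e|^\top h)^2$. Put $\ell_e=w^+_e\lambda_e$ for edges of the first kind, and $\ell_e=2w^+_e(\lambda_{xu}+\lambda_{xv})$ for edges of the second kind. Let $\Lambda=\sum_e\ell_e$. Draw $s=\lceil r\Lambda\rceil$ edges independently, with probabilities $\ell_e/\Lambda$. Return the sum $\widetilde F$ of the matrices $\frac{\Lambda}{s\ell_e}y_ey_e^\top$ over the draws.

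\begin{lemma}\label{lem:sample}
$\textsc{Sample}(h,r)$ draws $O(r\norm h^2)$ edges and takes time $\Ot(m+r\norm h^2)$. With high probability, $\norm{\widetilde F-F_+}=\Ot(r^{-1/2})$ and $\widetilde F$ has absolute norm $O(1)$. For every fixed matrix $W$ with $|W|\le hh^\top$,
\[
\E\left[\tr\big(W(\widetilde F-F_+)\big)^2\right]=O(\norm h^2/r).
\]
\end{lemma}

\begin{proof}
We have $\ell_e\ge(|y_e|^\top h)^2\ge\norm{y_e}^2$. By Lemma~\ref{lem:frame}, $\Lambda=O(\sum_ew_e\lambda_e)=O(\norm h^2)$. The same computation, with any nonnegative vector in place of $h$, shows that $\norm{\sum_e|y_e||y_e|^\top}=O(1)$.

To draw an edge of the second kind, choose $(x,u)$ with probability proportional to $w_{xu}\lambda_{xu}$. Then choose $v$ with probability $w_{xv}/D_{xx}$, and swap $u$ and $v$ with probability $1/2$. This gives the time bound.

Each summand has norm at most $1/r$. So Fact~\ref{fact:bern}, applied to the vectors $y_e$ and to the vectors $|y_e|$, gives the two norm bounds. Finally, $\E\widetilde F=F_+$ and $|y_e^\top Wy_e|\le\ell_e$. The variance is therefore at most $\Lambda^2/s\le\Lambda/r$.
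\end{proof}

\subsection{Estimating the Change in the Determinant}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
We call an error \emph{negligible} if it is at most $n^{-20}$. Let $J$ be a constant that is sufficiently large in terms of $\zeta$.

\medskip\noindent\emph{Step 1: a sparse preconditioner.}
Let $F'=\textsc{Sample}(\one,\gamma^{-2})$, $M'=\Phi^\top F'\Phi$ and $E=F_+-F'$. Then $\norm E=\Ot(\gamma)$. By Lemma~\ref{lem:frame}, $M'\succeq M/2$. So $M'$ is SDDM with $\Ot(n\gamma^{-2})$ nonzeros, and $G'=\Phi M'^{-1}\Phi^\top$ has absolute norm $\Ot(1)$.

We replace $M'^{-1}$ in $G'$ by the operator of Fact~\ref{fact:solver}, which changes $G'$ negligibly. A product with $G'$ then costs $\Ot(n\gamma^{-2})$. Since $M_+=M'+\Phi^\top E\Phi$ and $\norm{G'E}=\Ot(\gamma)$, the matrix
\[
G=\sum_{j=0}^J(-G'E)^jG'
\]
equals $\Phi M_+^{-1}\Phi^\top$ up to a negligible error in norm.

\medskip\noindent\emph{Step 2: an entrywise approximation of $G$.}
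Apply Lemma~\ref{lem:sketch} to $G'$, in time $\Ot(nT\gamma^{-2})$, and call the result $S'$. With $\rho=|G'|\one$, we have $\norm\rho^2=\Ot(n)$ and
\[
|S'|\le2|G'|,\qquad |G'-S'|\le\frac3T\,\rho\one^\top,\qquad \norm{G'-S'}_F^2\le\frac3T\norm\rho^2 .
\]
Define $S=\sum_{j=0}^J(-S'E)^jS'$, which we never form explicitly. Telescoping gives
\[
G-S=\sum_{i+j\le J}(-1)^{i+j}(S'E)^i(G'-S')(EG')^j .
\]
The symmetric matrix $\bar E=(1+\gamma)|F|+\gamma|Z|^\top|Z|+|F'|$ satisfies $|E|\le\bar E$ and $\norm{\bar E}=O(1)$. Using the first part of Lemma~\ref{lem:sketch} $O(J)$ times, we compute a vector $h$ that is entrywise at least, and at most a constant times,
\[
\sum_{j=0}^J(|G'|\bar E)^j(\one+\rho).
\]
Then $h\ge\one$ and $\norm h^2=\Ot(n)$. The telescoping formula yields
\begin{equation}\label{eq:GS}
|G-S|\le O(1/T)\,hh^\top,\qquad \norm{G-S}_F^2=\Ot(n/T),\qquad \norm G+\norm S=\Ot(1).
\end{equation}

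\medskip\noindent\emph{Step 3: sampling.}
Let $\widetilde F=\textsc{Sample}(h,T)$, $\widetilde M=\Phi^\top\widetilde F\Phi$ and $\Delta=\widetilde F-F_+$. Then $\norm\Delta=\Ot(T^{-1/2})=\Ot(n^{-1/5})$. With Lemma~\ref{lem:frame}, this gives the spectral claim. The matrix $\widetilde M$ is positive definite and is the grounded Laplacian of the sampled edges, so it is SDDM with $\Ot(nT)$ nonzeros.

\medskip\noindent\emph{Step 4: the correction.}
Let $\phi(x)=\sum_{k=1}^J(-1)^{k-1}x^k/k$. Up to a negligible error,
\[
\log\det\widetilde M-\log\det M_+=\log\det\left(I+\Phi M_+^{-1}\Phi^\top\Delta\right)=\tr\phi(G\Delta).
\]
We split this as
\[
\tr\phi(S\Delta)+\tr\big((G-S)\Delta\big)+\tr Q,\qquad
Q=\sum_{k=2}^J\frac{(-1)^{k-1}}k\left((G\Delta)^k-(S\Delta)^k\right),
\]
and treat the three terms separately.

The first term is a linear combination of $O(1)$ traces of constant-length products of $S'$, $F$, $F'$, $\widetilde F$, $Z$ and $Z^\top$. These matrices are explicit and have absolute norm $\Ot(1)$. After padding $Z$ with zeros, Theorem~\ref{thm:products} estimates the first term to within $\delta\gamma^2/4$.

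We estimate the second term by $0$. The matrix $G-S$ was fixed before $\Delta$ was drawn. By \eqref{eq:GS} and Lemma~\ref{lem:sample}, the mean squared error is $\Ot(n/T^3)$.

For the third term, telescoping gives $\norm Q_F^2=\Ot(\norm{G-S}_F^2\norm\Delta^4)=\Ot(n/T^3)$. We use Hutchinson's estimator~\cite{Hut89} $\xi^\top Q\xi$, where $\xi$ is a vector of random signs. It is unbiased and has variance at most $2\norm Q_F^2$. Computing it takes $O(1)$ products with $G'$ and with the explicit matrices above.

Let $\Gamma$ be the sum of the three estimates. We have $n/T^3\le\delta^2n^{-1/5}$. By Chebyshev's inequality, the second or third error exceeds $\delta\gamma^2/4$ with probability $\Ot(n^{-1/5}\gamma^{-4})\le\gamma^2/2$. All other events used above hold with high probability.
\end{proof}

\section{Approximate Determinant of SDDM Matrices}\label{sec:det}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
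Suppose first that triangle estimation has exponent $\theta\ge2/5$. If $\delta<n^{-2}$, Gaussian elimination already runs in time \eqref{eq:time}. So assume $\delta\ge n^{-2}$, and scale $M$ so that its largest diagonal entry is $1$. The routine $\textsc{LogDet}$ starts with $\Sigma=0$ and repeats the following for $O(\gamma^{-1}\log n)$ rounds.
\begin{enumerate}
\item Delete the edges of weight below $n^{-c_0}$, for a large constant $c_0$.
\item Estimate $\tr\log(I+\gamma P)$ to within $\delta\gamma^2$, and subtract it from $\Sigma$.
\item Compute $\widetilde M$ and $\Gamma$ by Theorem~\ref{thm:step}. Subtract $\Gamma$ from $\Sigma$, and set $M\gets\widetilde M$.
\end{enumerate}
At the end it estimates $\tr\log(I-P)$ to within $\delta\gamma^2$, and returns
\[
\Sigma+\log\det D+\tr\log(I-P).
\]

\medskip\noindent\emph{Convergence.}
A round changes $M$ by a factor of $1\pm2\gamma$ in the Loewner order. So all eigenvalues stay polynomially bounded. For large $c_0$, Step 1 changes $M$ by a factor of only $1\pm n^{-20}$, and afterwards the hypotheses of Theorem~\ref{thm:step} hold.

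Let $\lambda$ be the least eigenvalue of $I-P$. Initially $\lambda\ge n^{-O(1)}$. The map $x\mapsto x(1+\gamma(1-x))$ is increasing on $[0,2]$, and the diagonal of $M_+$ is at most $D$. Therefore the value of $\lambda$ after a round is at least
\[
(1-\gamma^3)\,\lambda\,(1+\gamma(1-\lambda)).
\]
While $\lambda\le1-\gamma$, this is at least $\lambda(1+\gamma(1-\lambda)/2)$, so $\lambda/(1-\lambda)$ grows by a factor of at least $1+\gamma/2$. Once $\lambda\ge1-\gamma$, it stays so. As $P\ge0$, the Perron--Frobenius theorem gives $\norm P=1-\lambda\le\gamma$ at the end.

\medskip\noindent\emph{Correctness.}
The matrices $\gamma P$ in Step 2, and $P$ at the end, are nonnegative with norm at most $n^{-\zeta}$. So a constant number of Taylor terms suffices for each logarithm, and Theorem~\ref{thm:products} estimates their traces.

By \eqref{eq:plus}, $\log\det M_+=\log\det M+\tr\log(I+\gamma P)$. Hence each round changes $\Sigma+\log\det M$ by $O(\delta\gamma^2)$, except with probability $O(\gamma^2)$. Over all rounds, the error is $\Ot(\delta\gamma)\le\delta/2$ with probability $1-\Ot(\gamma)$. Exponentiating gives a $(1\pm\delta)$ approximation.

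\medskip\noindent\emph{Running time.}
There are $\Ot(\gamma^{-1})$ rounds, each on a matrix with $\Ot(m+nT)$ nonzeros. Every call to Theorem~\ref{thm:products} has error $\Omega(\delta\gamma^2)$. The total time is therefore $n^{O(\zeta)}$ times \eqref{eq:time}, and $\zeta$ can be made arbitrarily small.

\medskip\noindent\emph{The converse.}
Suppose determinant estimation has exponent $\theta$. Given doubly substochastic $A,B,C$, let
\[
W=\begin{pmatrix}0&A&C^\top\\A^\top&0&B\\C&B^\top&0\end{pmatrix}.
\]
Then $\tr W^3=6\tr(ABC)$. For $0\le t\le1/4$, the matrix $I-tW$ is SDDM with condition number at most $3$, and
\[
\log\det(I-tW)=-\sum_{k=1}^J\frac{t^k}k\tr W^k\pm O\left(n(2t)^{J+1}\right).
\]
Take $t_0=(n/\delta)^{-\eta}$ and $J=\lceil2/\eta\rceil+2$. Estimate the left side at $t=0,t_0,\dots,Jt_0$, to within a small constant times $\delta t_0^3$, and interpolate. The coefficient of $t^3$ is $-2\tr(ABC)$. Interpolation magnifies errors in this coefficient by $O(t_0^{-3})$, and the truncation contributes $O(nt_0^{J-2})=O(\delta^2/n)$. So we obtain $\tr(ABC)\pm\delta$. The time is $(n/\delta)^{O(\eta)}$ times \eqref{eq:time}.
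\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\delta<n^{-2}$, use Gaussian elimination. Otherwise combine Theorems~\ref{thm:triangle} and~\ref{thm:equiv}, noting that $\theta_0>2/5$, and take the median of $O(\log n)$ runs. For a connected graph with polynomially bounded weights, the Laplacian minor has condition number $n^{O(1)}$, and its determinant is $\mathcal T_G$.
\end{proof}

\begin{thebibliography}{CGP+18}\small

\bibitem[ABZ26]{ABZ26} A.~Amanov, M.~van den Berg, J.~Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.

\bibitem[ADV+25]{ADV25} J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu, R.~Zhou. More asymmetry yields faster matrix multiplication. SODA 2025.

\bibitem[And10]{And10} R.~Andersen. A local algorithm for finding dense subgraphs. ACM Trans.\ Algorithms, 2010.

\bibitem[AV26]{AV26} J.~Alman, V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

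\bibitem[AYZ97]{AYZ97} N.~Alon, R.~Yuster, U.~Zwick. Finding and counting given length cycles. Algorithmica, 1997.

\bibitem[BKPS15]{BKPS15} G.~Ballard, T.~Kolda, A.~Pinar, C.~Seshadhri. Diamond sampling for approximate maximum all-pairs dot-product (MAD) search. ICDM 2015.

\bibitem[CGP+18]{CGP18} T.~Chu, Y.~Gao, R.~Peng, S.~Sachdeva, S.~Sawlani, J.~Wang. Graph sparsification, spectral sketches, and faster resistance computation, via short cycle decompositions. FOCS 2018.

\bibitem[CM05]{CM05} G.~Cormode, S.~Muthukrishnan. What's hot and what's not: tracking most frequent items dynamically. ACM Trans.\ Database Syst., 2005.

\bibitem[DPPR17]{DPPR17} D.~Durfee, J.~Peebles, R.~Peng, A.~B.~Rao. Determinant-preserving sparsification of SDDM matrices with applications to counting and sampling spanning trees. FOCS 2017; arXiv:1705.00985.

\bibitem[GHK+22]{GHK22} C.~Gupta, J.~Hirvonen, J.~H.~Korhonen, J.~Studen\'y, J.~Suomela. Sparse matrix multiplication in the low-bandwidth model. arXiv:2203.01297, 2022.

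\bibitem[GNS26]{GNS26} O.~Gurel-Gurevich, A.~Nachmias, S.~Sachdeva. A tight bound on localization of electrical flows. arXiv:2605.24130, 2026.

\bibitem[HAB14]{HAB14} T.~Hunter, A.~El Alaoui, A.~Bayen. Computing the log-determinant of symmetric, diagonally dominant matrices in near-linear time. arXiv preprint, 2014.

\bibitem[Hut89]{Hut89} M.~F.~Hutchinson. A stochastic estimator of the trace of the influence matrix for Laplacian smoothing splines. Comm.\ Statist.\ Simulation Comput., 1989.

\bibitem[Ind06]{Ind06} P.~Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. J.~ACM, 2006.

\bibitem[KS16]{KS16} R.~Kyng, S.~Sachdeva. Approximate Gaussian elimination for Laplacians: fast, sparse, and simple. FOCS 2016.

\bibitem[LPY25]{LPY25} Y.~P.~Liu, R.~Peng, J.~Yang. Approximate spanning tree counting from uncorrelated edge sets. arXiv:2505.14666, 2025.

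\bibitem[LS23]{LS23} L.~Li, S.~Sachdeva. A new approach to estimating effective resistances and counting spanning trees in expander graphs. SODA 2023; arXiv:2211.01468.

\bibitem[LSV86]{LSV86} L.~Lov\'asz, J.~Spencer, K.~Vesztergombi. Discrepancy of set-systems and matrices. European J.\ Combin., 1986.

\bibitem[LY26]{LY26} R.-H.~Li, Y.~Yang. An $m+n^{3/2}$ algorithm for counting spanning trees by $\ell_1$-regularized resistance. arXiv:2609.03574, 2026.

\bibitem[MNS+18]{MNS18} C.~Musco, P.~Netrapalli, A.~Sidford, S.~Ubaru, D.~P.~Woodruff. Spectrum approximation beyond fast matrix multiplication: algorithms and hardness. ITCS 2018.

\bibitem[Ope26]{Ope26} OpenAI. An upper bound of $9/4$ for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.

\bibitem[Pag13]{Pag13} R.~Pagh. Compressed matrix multiplication. ACM Trans.\ Comput.\ Theory, 2013.

\bibitem[PS14]{PS14} R.~Peng, D.~A.~Spielman. An efficient parallel solver for SDD linear systems. STOC 2014.

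\bibitem[SRS18]{SRS18} A.~Schild, S.~Rao, N.~Srivastava. Localization of electrical flows. SODA 2018.

\bibitem[SS11]{SS11} D.~A.~Spielman, N.~Srivastava. Graph sparsification by effective resistances. SIAM J.\ Comput., 2011.

\bibitem[SW19]{SW19} T.~Saranurak, D.~Wang. Expander decomposition and pruning: faster, stronger, and simpler. SODA 2019.

\bibitem[T\v{e}t21]{Tet22} J.~T\v{e}tek. Approximate triangle counting via sampling and fast matrix multiplication. arXiv:2104.08501, 2021.

\bibitem[Tro12]{Tro12} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. Found.\ Comput.\ Math., 2012.

\bibitem[Uzn26]{Uzn26} P.~Uzna\'nski. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494, 2026.

\end{thebibliography}

\appendix
\section{Deferred Proofs}\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
The first part is Indyk's $\ell_1$ sketch~\cite{Ind06}. If $\xi$ has independent Cauchy entries, then $(G\,\mathrm{diag}(v)\,\xi)_i$ is Cauchy with scale $(|G|v)_i$. The median of $\Ot(1)$ absolute values, suitably rescaled, gives the estimate. In particular we obtain $\hat\rho$ with $\rho\le\hat\rho\le2\rho$.

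The second part is a standard heavy-hitters sketch~\cite{CM05}. Hash the columns into $\lceil100T\rceil$ buckets. Multiply $G$ by the indicator of each bucket. For each bit position, also multiply it by the indicator of those indices in the bucket that have this bit set.

Fix $i$ and $j$. With probability at least $0.9$, the other entries of row $i$ in the bucket of $j$ have $\ell_1$ norm at most $\rho_i/(10T)$. In that case the bucket sum is $G_{ij}\pm\rho_i/(10T)$. If moreover $|G_{ij}|\ge\rho_i/T$, then comparing the partial sums with half the bucket sum reveals the bits of $j$.

After $\Ot(1)$ repetitions, each row has $\Ot(T)$ candidates, which include all such $j$. The median bucket sum estimates each candidate to within $\rho_i/(10T)$. Let $S$ keep the estimates of magnitude at least $\hat\rho_i/T$. A kept entry has error at most $\rho_i/(10T)\le|G_{ij}|$. Any other entry has $|G_{ij}|\le3\rho_i/T$.
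\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We follow~\cite{GNS26}, who treat the case $B^\top B=L$. Passing to square roots allows us to compare the two graphs.

It suffices to bound $x^\top|BL^\dagger B^\top|\,x$ for a nonnegative unit vector $x$. Define a probability vector by $\pi_u=\frac13\big(\frac1n+\sum_{e\ni u}x_e^2\big)$. Let $\Pi=\mathrm{diag}(\pi)$ and $H_t=e^{-t\Pi^{-1}L}\Pi^{-1}$. This matrix is symmetric, and it is positive entrywise for $t>0$. It satisfies
\[
H_{2t}=H_t\Pi H_t,\qquad \pi^\top H_t=\one^\top,\qquad BL^\dagger B^\top=\int_0^\infty BH_tB^\top\,dt .
\]
Writing $p=p_{t,z}$ for column $z$ of $H_t$, we get
\[
x^\top|BL^\dagger B^\top|\,x\le2\sum_z\pi_z\int_0^\infty\left(x^\top|Bp_{t,z}|\right)^2dt .
\]
Factor $p_u-p_v=(\sqrt{p_u}-\sqrt{p_v})(\sqrt{p_u}+\sqrt{p_v})$ and apply Cauchy--Schwarz:
\[
\left(x^\top|Bp|\right)^2\le\norm{B\sqrt p}^2\cdot2\sum_up_u\sum_{e\ni u}x_e^2
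\le6\beta\,\sqrt p^{\,\top}L\sqrt p\le\frac{3\beta}2\,p^\top L\log p .
\]
The last step uses $4(\sqrt s-\sqrt{s'})^2\le(s-s')(\log s-\log s')$.

Finally, $p^\top L\log p=-\frac d{dt}\sum_u\pi_up_u\log p_u$. This entropy decreases from $\log(1/\pi_z)\le\log(3n)$ at $t=0$ to $0$ as $t\to\infty$. Integrating gives the bound $3\beta\log(3n)$.
\end{proof}

\end{document}
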